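# A short proof of the Perthame–Salort theorem on the steady state of the voltage–conductance equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof that the linear voltage–conductance equation has a unique steady state, with the Besov and Lebesgue regularity stated by Perthame and Salort. The Hahn–Banach theorem gives a measure solution. One energy estimate shows that every measure solution has an $L^2$ density. Kato's inequality gives uniqueness. The proof uses no approximating problem, no evolution equation and no hypoelliptic theory.

## 1. Introduction

Let $0<V_F<V_E$, and let $g_L,g_{\rm in},a,\sigma_E$ be positive constants. Put
$$\Omega=(0,V_F)\times(0,\infty),\qquad J(v,g)=-g_Lv+g(V_E-v),\qquad g_F=\frac{g_LV_F}{V_E-V_F}.$$
The problem is to find a probability density $p$ on $\Omega$ such that
$$
\begin{cases}
\partial_v(Jp)=\partial_gF,\quad\text{where } F=\sigma_E^{-1}\big(a\,\partial_gp+(g-g_{\rm in})p\big),\\
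F=0\quad\text{at } g=0\text{ and } g=\infty,\\
(Jp)(0,g)=(Jp)(V_F,g),\quad\text{and both sides vanish for } g<g_F.
\end{cases}\tag{1}
$$
The main theorem of Perthame and Salort is the following.

**Theorem A** ([PS, Theorem 1]). *Problem (1) has a unique solution. It belongs to $L^s(\Omega)$ for $1\le s<8/7$. Moreover $Jp\in B^{1/2,1}_\infty(\Omega)$, that is, $Jp\in L^1(\Omega)$ and*
$$\|(Jp)(\cdot+\xi)-Jp\|_{L^1(\Omega\cap(\Omega-\xi))}\le C|\xi|^{1/2}\qquad(|\xi|\le1).$$

### Previous proofs

- **Perthame and Salort [PS]** obtain the regularity as an a priori estimate. They use an entropy bound, interpolation, a Besov embedding and a bound with a singular weight. Uniqueness comes from a relative entropy computation. Existence is sketched through a finite volume scheme, whose details "would need another paper".
- **Dou, Perthame, Salort and Zhou [DPSZ]** give the simplest previous route to integrability that I know. They combine the entropy bound with a bound on $\sup_v\int J^2p\,dg$ to reach $s<4/3$, and then iterate to $L^\infty$. These are again a priori estimates on a solution whose existence is taken as known.
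- **Dou, Kong, Xu and Zhou [DKXZ]** construct the associated Markov process. Using the theorems of Hörmander and Harris, they show that it converges exponentially to a unique invariant measure. They leave open whether every weak solution comes from the process.
- **Fonte Sánchez and Mischler [FM]** obtain a bounded, exponentially attracting steady state. They use a well-posedness and trace theory for the evolution equation, ultracontractivity and a Doeblin–Harris theorem. The recent paper [FMS] concerns existence for the nonlinear evolution equation.

Thus the short arguments presuppose a sufficiently regular solution, while the complete constructions pass through the time-dependent problem.

### Statement

Rescaling $v$, we may assume that $V_F=1<V_E$. Let $M(g)=Z^{-1}e^{-(g-g_{\rm in})^2/2a}$, normalized to have integral $1$ on $\mathbb R_+$. Set
$$D=\frac a{\sigma_E},\qquad \kappa(g)=g_L+g,\qquad \gamma(v)=\frac{g_Lv}{V_E-v},\qquad d\mu=M(g)\,dv\,dg .$$
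Then $\partial_vJ=-\kappa$ and $J=(V_E-v)(g-\gamma(v))$. The function $\gamma$ increases from $\gamma(0)=0$ to $\gamma(1)=g_F$. On the closed strip $S=[0,1]\times[0,\infty)$ define
$$L\psi=DM^{-1}\partial_g(M\partial_g\psi),\qquad A\psi=J\partial_v\psi+L\psi,$$
$$\mathcal T=\{\psi\in C_c^2(S):\ \psi(0,\cdot)=\psi(1,\cdot),\ \ \partial_g\psi(\cdot,0)=0\}.$$

A **weak solution** is a finite nonnegative Borel measure $p$ on $S$ such that
$$\int A\psi\,dp=0\qquad\text{for all }\psi\in\mathcal T.\tag{2}$$
This is (1) multiplied by $\psi$ and integrated by parts; compare [DKXZ, Definition 3.1]. It therefore covers every solution of (1), and it assumes neither a density nor traces.

Let $H$ be the Sobolev space on $\mathbb R_+$ with norm $\|f\|_H^2=\int_0^\infty(f^2+f'^2)M\,dg$.

**Theorem B.** *There is exactly one weak solution $p$ of mass one. It has the following properties.*

1. *It has a density $p=Mq$ with $q\in L^2(0,1;H)$. In particular $p\in L^s(\Omega)$ for $1\le s\le2$.*
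2. *The flux $Jp$ belongs to $C([0,1];L^2(\mathbb R_+))$ and satisfies the last line of (1).*
3. *For each $\theta\in C_c^\infty(0,1)$, the function $\int F\theta\,dv$ belongs to $H^1_0(\mathbb R_+)$. In this sense $F$ vanishes at $g=0$ and $g=\infty$.*
4. *$Jp\in B^{1/2,1}_\infty(\Omega)$.*

Theorem B contains Theorem A.

### What is new

The main contribution is the proof, which rests on two observations.

First, existence needs no estimates. It follows by duality from the maximum principle for test functions.

Second, regularity needs only inequalities in one variable. Multiplying the equation by $q$ bounds $\int|\partial_gq|^2d\mu$ by a multiple of $\int\kappa q^2d\mu$. At each voltage $v$, mass can concentrate only near the single point $g=\gamma(v)$, so the second integral can be absorbed. Smoothing in $v$ with the Poisson kernel makes this rigorous for measures, with no error term and no boundary term.

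As a by-product, uniqueness holds among all measure solutions, which I have not seen proved elsewhere. The $L^\infty$ bound and the convergence results of the later papers are not part of Theorem A and are not reproved here.

### Tools

Besides standard functional analysis and measure theory, we use two textbook facts.

**(T1) The Lions–Magenes lemma** [T, Ch. III, Lemma 1.2]. If $j\in L^2(0,1;H^1(\mathbb R_+))$ and $\partial_vj\in L^2(0,1;H^1(\mathbb R_+)^*)$, then $j\in C([0,1];L^2(\mathbb R_+))$.

**(T2) Positivity for nondegenerate parabolic equations** (interior smoothness [LSU, Ch. III, §12] and the strong maximum principle [N]). Let $w\ge0$ solve $w_t=\alpha w_{xx}+\beta w_x+cw$ in distributions on an open rectangle, with $w,w_x\in L^2$. Suppose that on the closed rectangle the coefficients are smooth and $\alpha>0$. Then $w$ is smooth. If it is positive at one point, it is positive everywhere in the rectangle at all later times.

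## 2. Existence

For $h\in C_c([0,\infty))$ write $\bar h=\int hM\,dg$. Define $\chi_h\in C^2([0,\infty))$, up to a constant, by
$$DM(g)\chi_h'(g)=\int_0^g(h-\bar h)M .$$
Then $L\chi_h=h-\bar h$ and $\chi_h'(0)=0$. Beyond the support of $h$ we have $DM\chi_h'=\bar h\int_g^\infty M$, so there $\chi_h'$ has the sign of $\bar h$.

Consider the sublinear functional
$$P(f)=\int_0^\infty\max_{0\le v\le1}f(v,g)\,M(g)\,dg,\qquad f\in C_c(S).$$
We claim that $P(A\psi)\ge0$ for every $\psi\in\mathcal T$.

Let $h=\max_vA\psi$ and suppose that $\bar h<0$. For large $g$, the function $\Phi=\psi-\chi_h$ is independent of $v$ and increasing in $g$. So it attains its minimum at some $(v,g)\in S$. Since $\Phi(0,\cdot)=\Phi(1,\cdot)$, we may take $v<1$. At this point:

- $J\partial_v\Phi\ge0$, because $\partial_v\Phi=0$ if $v>0$, and both factors are nonnegative if $v=0$;
- $\partial_g\Phi=0$ and $\partial_g^2\Phi\ge0$, even if $g=0$, by the Neumann condition.

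Hence $0\le A\Phi=A\psi-h+\bar h<0$ at this point. This contradiction proves the claim.

By the Hahn–Banach theorem there is a linear functional $\Lambda\le P$ on $C_c(S)$ that vanishes on $A\mathcal T$. If $f\le0$ then $\Lambda f\le0$, so $\Lambda$ is a nonnegative Radon measure $p$. Applying $\Lambda\le P$ to $\pm h(g)$ gives $\int h\,dp=\bar h$ for all $h\in C_c([0,\infty))$. Thus $p$ is a weak solution of mass one.

## 3. Every weak solution has finite energy

In this section $p$ is any weak solution of mass one.

### Step 1. Two moment bounds

If $\bar h=0$, then $\chi_h$ is eventually constant, so we may take $\chi_h\in\mathcal T$. Then (2) gives $\int h\,dp=0$. Hence the $g$-marginal of $p$ is $M\,dg$, and we can disintegrate
$$p(dv,dg)=\nu_g(dv)\,M(g)\,dg,\qquad \nu_g\text{ a probability measure on }[0,1].\tag{3}$$
In particular $p$ has all moments. By a cutoff, (2) extends to $\psi=\theta(v)\chi(g)$ with $\chi=1$ or $\chi=g^2$, where $\theta\in C^2$ and $\theta(0)=\theta(1)$.

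Given $f\in C^1([0,1])$, take $\theta(v)=\int_0^vf-v\int_0^1f$. For both choices of $\chi$,
$$\Big|\int fJ\chi\,dp\Big|=\Big|\Big(\int_0^1f\Big)\int J\chi\,dp-\int\theta\,L\chi\,dp\Big|\le C\|f\|_{L^1}.$$
Apply this to the pairs $(f,g^2)$ and $(f\gamma^2,1)$ and subtract. Since $J\cdot(g^2-\gamma^2)\ge(V_E-1)|g-\gamma|^3$, we get
$$\int f(v)\,|g-\gamma(v)|^3\,dp\le C\|f\|_{L^1(0,1)}\qquad(f\ge0).\tag{4}$$

### Step 2. The energy inequality

For $0<r<1$ let
$$\rho_r(z)=\sum_{k\in\mathbb Z}r^{|k|}e^{2\pi ikz}=\frac{1-r^2}{(1-r)^2+4r\sin^2\pi z}$$
be the Poisson kernel of $\mathbb R/\mathbb Z$. It is even, has integral $1$, and satisfies $\rho_r*\rho_r=\rho_{r^2}$. Moreover
$$\rho_r(z)\le\frac1{\sin^2\pi z},\qquad -z\rho_r'(z)\le2\rho_r(z)\qquad(|z|\le1).\tag{5}$$
The first bound holds because the denominator is at least $(1+r)^2\sin^2\pi z$. For the second, $-\rho_r'/\rho_r\le2\pi\cot\pi z\le2/z$ on $(0,\frac12]$, and $\rho_r'\ge0$ on $[\frac12,1]$.

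Define
$$q_r(v,g)=\int\rho_r(x-v)\,\nu_g(dx),\qquad b_r(v,g)=\int J(x,g)\,\rho_r'(x-v)\,\nu_g(dx).$$
For fixed $r$, the function $q_r$ is bounded and $b_r=O(1+g)$.

Fix $v$ and use the test function $(x,g)\mapsto\rho_r(x-v)\chi(g)$ in (2). This gives
$$\int(q_rL\chi+b_r\chi)M\,dg=0 .$$
Here $M\chi'$ can be any element of $C_c^\infty(0,\infty)$. Therefore, in distributions,
$$DM\,\partial_gq_r=-\int_0^gb_rM .$$
The right side is continuous and vanishes at $g=0$. It also vanishes at $g=\infty$, by the case $\chi=1$. Multiplying by $\partial_gq_r$ and integrating by parts, we obtain
$$D\int|\partial_gq_r|^2M\,dg=\int b_rq_rM\,dg .$$
Now integrate in $v$. With $K=\rho_{r^2}$,
$$D\int|\partial_gq_r|^2d\mu=\iiint J(x,g)\,K'(x-y)\,\nu_g(dx)\,\nu_g(dy)\,M\,dg .$$
Since $K'$ is odd, we may replace $J(x,g)$ by $\frac12\big(J(x,g)-J(y,g)\big)=-\frac\kappa2(x-y)$. Then (5) gives
$$D\int|\partial_gq_r|^2d\mu\le\iiint\kappa\,K(x-y)\,\nu_g(dx)\,\nu_g(dy)\,M\,dg=\int\kappa\,q_r^2\,d\mu<\infty.\tag{6}$$

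### Step 3. Absorbing the right side

Every $f\in H$ satisfies
$$\sup_{[0,R]}|f|\le C_R\|f\|_H,\qquad\int\kappa^2f^2M\,dg\le C\|f\|_H^2.\tag{7}$$
The first is the Sobolev inequality on an interval. For the second, put $y=g-g_{\rm in}$, so that $yM=-aM'$, and integrate by parts on $[0,R]$ with $R>g_{\rm in}$. Both boundary terms are nonpositive, so
$$\int_0^Ry^2f^2M\le a\int_0^R(f^2+2yff')M\le\frac12\int_0^Ry^2f^2M+C\|f\|_H^2 .$$
Letting $R\to\infty$ proves (7).

Fix $v$ and $0<\delta<\frac12$, and let $f=q_r(v,\cdot)$. Define
$$E=\{g\ge0:\ |g-\gamma(x)|\le\delta\ \text{ for some }x\in[0,1]\text{ with }\operatorname{dist}(x-v,\mathbb Z)\le\delta\}.$$
These $x$ fill at most two intervals and $\gamma$ is Lipschitz, so $|E|\le C\delta$. If $g\notin E$, then every $x\in[0,1]$ satisfies $\operatorname{dist}(x-v,\mathbb Z)>\delta$ or $|g-\gamma(x)|>\delta$. In either case, by (5),
$$\rho_r(x-v)\le\frac1{\sin^2\pi\delta}+\delta^{-3}\rho_r(x-v)\,|g-\gamma(x)|^3 .$$
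Integrating against $p(dx,dg)$ over $\{g\notin E\}$ and using (4), we get $\int_{E^c}fM\,dg\le C_\delta$.

Split $\mathbb R_+$ into $(R,\infty)$, $[0,R]\cap E$ and $[0,R]\setminus E$. By (7),
$$\int\kappa f^2M\,dg\le\frac CR\|f\|_H^2+C_R\,\delta\,\|f\|_H^2+C_{R,\delta}\|f\|_H .$$
The constants do not depend on $v$ or $r$. Given $\eta>0$, choose $R$ large and then $\delta$ small. The right side is then at most $\eta\|f\|_H^2+C_\eta$. Together with (6) and $\kappa\ge g_L$, this yields
$$\|q_r\|_{L^2(0,1;H)}^2\le\Big(\frac1{g_L}+\frac1D\Big)\int\kappa q_r^2\,d\mu\le\Big(\frac1{g_L}+\frac1D\Big)\Big(\eta\|q_r\|^2_{L^2(0,1;H)}+C_\eta\Big).$$
Taking $\eta$ small shows that $q_r$ is bounded in $L^2(0,1;H)$.

Let $q$ be a weak limit point as $r\to1$. Since $\rho_r$ is an approximate identity, $\int\varphi q\,d\mu=\int\varphi\,dp$ for all $\varphi\in C_c(S)$ with $\varphi(0,\cdot)=\varphi(1,\cdot)$. So $p$ and $q\mu$ agree on $\{0<v<1\}$ and have the same mass. Hence $p=q\mu$. As $M$ is bounded, the density $Mq$ lies in $L^1\cap L^2$. This proves property 1.

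## 4. The flux

Let $j=Jp=JMq$, and note that $F=DM\partial_gq$. The functions $j$, $\partial_gj$ and $F$ are bounded by $C(1+g)^2M(|q|+|\partial_gq|)$. So they belong to $L^1\cap L^2(\Omega)$.

Take $\psi=\theta(v)\chi(g)$ in (2), with $\theta(0)=\theta(1)$, and integrate by parts in $g$:
$$\iint j\,\theta'\chi\,dv\,dg=\iint F\,\theta\chi'\,dv\,dg.\tag{8}$$
The functions $\chi\in C_c^2([0,\infty))$ with $\chi'(0)=0$ are dense in $H^1(\mathbb R_+)$. So (8) holds for all $\chi\in H^1(\mathbb R_+)$, with no condition at $g=0$. This gives property 3, and also
$$\frac d{dv}\int j\chi\,dg=-\int F\chi'\,dg\qquad(\chi\in H^1(\mathbb R_+)).\tag{9}$$

**Boundary values.** By (9) and (T1), $j\in C([0,1];L^2(\mathbb R_+))$. Integrating (9) and using (8) with $\theta=1$ gives $j(0,\cdot)=j(1,\cdot)$. Since $j$ has the sign of $g-\gamma(v)$, we have $j(1,\cdot)\le0\le j(0,\cdot)$ on $(0,g_F)$. So both vanish there. This proves property 2.

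**Besov regularity.** Let $j^\delta(v,g)=\delta^{-1}\int_g^{g+\delta}j(v,t)\,dt$. Then $\|j-j^\delta\|_1\le\delta\|\partial_gj\|_1$. Since $\partial_vj=\partial_gF$, we also have $\|\partial_vj^\delta\|_1\le2\|F\|_1/\delta$. Therefore, for $\xi=(\xi_1,\xi_2)$,
$$\|j(\cdot+\xi)-j\|_{L^1(\Omega\cap(\Omega-\xi))}\le(|\xi_2|+2\delta)\|\partial_gj\|_1+\frac{2|\xi_1|}\delta\|F\|_1 .$$
The choice $\delta=|\xi|^{1/2}$ proves property 4.

## 5. Uniqueness

Take two weak solutions of mass one. Sections 3 and 4 apply to both, so we may write them as $q\mu$ and $\tilde q\mu$, with fluxes $j$ and $\tilde\jmath$. Put $u=q-\tilde q\in L^2(0,1;H)$.

### Step 1. The measure $|u|\mu$ is a weak solution

For $0<v<1-\varepsilon$ let
$$u_\varepsilon(v,g)=\frac1\varepsilon\int_v^{v+\varepsilon}u(x,g)\,dx,\qquad u^\varepsilon(v,g)=u(v+\varepsilon,g).$$
The function $u_\varepsilon$ is locally $H^1$ in both variables. Average (9) over $(v,v+\varepsilon)$ and use $J(v+\varepsilon,g)=J(v,g)-\varepsilon\kappa$. For almost every $v$ and all $\chi\in H^1(\mathbb R_+)$, we get
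$$\int\big[(J\partial_vu_\varepsilon-\kappa u^\varepsilon)\chi+D\,\partial_gu_\varepsilon\,\chi'\big]M\,dg=0 .$$

Let $0\le\psi\in\mathcal T$ and take $\chi=\psi\tanh(nu_\varepsilon)$. Drop the nonnegative term containing $|\partial_gu_\varepsilon|^2$ and let $n\to\infty$:
$$\int\big[(J\partial_v|u_\varepsilon|-\kappa|u^\varepsilon|)\psi+D\,\partial_g|u_\varepsilon|\,\partial_g\psi\big]M\,dg\le0 .$$
Equivalently,
$$\frac d{dv}\int J|u_\varepsilon|\psi M\,dg\le\int|u_\varepsilon|\,A\psi\,M\,dg+\int\kappa\,(|u^\varepsilon|-|u_\varepsilon|)\,\psi M\,dg .$$
As $\varepsilon\to0$, both $u_\varepsilon$ and $u^\varepsilon$ tend to $u$ in $L^2(\mu)$, locally in $v$. So, in distributions on $(0,1)$,
$$I'(v)\le\int|u|\,A\psi\,M\,dg,\qquad\text{where}\quad I(v)=\int J|u|\psi M\,dg=\int\operatorname{sgn}(J)\,|j-\tilde\jmath|\,\psi\,dg .$$
By property 2, $I$ is continuous on $[0,1]$. Also $I(0)=I(1)$: the boundary values of $j-\tilde\jmath$ agree, and they are supported in $\{g\ge g_F\}$, where $J\ge0$. Hence
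$$\int|u|\,A\psi\,d\mu\ge0\qquad(0\le\psi\in\mathcal T).\tag{10}$$

Now let $\psi\in\mathcal T$ be arbitrary. Choose $0\le\zeta\in C_c^2([0,\infty))$ equal to $1$ near $0$. For large $R$, (10) applies to $\psi+\|\psi\|_\infty\zeta(g/R)$. As $R\to\infty$, the functions $L[\zeta(\cdot/R)]$ stay uniformly bounded and tend to $0$ pointwise. So (10) holds for $\psi$, and likewise for $-\psi$. Thus $|u|\mu$ is a weak solution.

### Step 2. Conclusion

Let $u_\pm=\frac12(|u|\pm u)$. By Step 1, both $u_\pm\mu$ are weak solutions. They have the same mass $m$, since $\int u\,d\mu=0$.

Suppose that $m>0$. By (3), each has $g$-marginal $mM\,dg$. So neither $u_+$ nor $u_-$ vanishes almost everywhere on
$$Q=(0,1)\times(g_F+1,g_F+2).$$
On $Q$ we have $J\ge V_E-1>0$, and both functions solve
$$J\partial_vw=Lw+\kappa w .$$
This is a nondegenerate parabolic equation with time variable $v$. By (T2), $u_+$ and $u_-$ are both positive in $Q$ for all $v$ close to $1$. This contradicts $u_+u_-=0$.

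Hence $m=0$ and $q=\tilde q$. This completes the proof of Theorem B, and so of Theorem A. ∎

## Credits

- The Gaussian marginal (3) and the averaging argument for the Besov bound are from [PS], who credit the latter to Albert Cohen.
- Estimate (4) is a variant of the bound on $\sup_v\int J^2p\,dg$ in [DPSZ]. Our multiplier $g^2-\gamma^2$ satisfies the Neumann condition, so it applies to measures and needs no prior entropy bound.
- That flux matching and positivity imply the Dirichlet condition for $g<g_F$ appears in [DKXZ].
- Producing measures from a maximum principle by the Hahn–Banach theorem is a classical device in the theory of Markov processes.
- The symmetrization leading to (6) is familiar from work of Delort and Schochet on the Euler equations.
- Step 1 of Section 5 is Kato's inequality, proved through an explicit case of the DiPerna–Lions commutator computation.

## References

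[DKXZ] X. Dou, F. Kong, W. Xu, Z. Zhou, *A voltage-conductance kinetic system from neuroscience: probabilistic reformulation and exponential ergodicity*, arXiv:2305.03992.

[DPSZ] X. Dou, B. Perthame, D. Salort, Z. Zhou, *Bounds and long term convergence for the voltage-conductance kinetic system arising in neuroscience*, arXiv:2202.12539.

[FM] C. Fonte Sánchez, S. Mischler, *On the Voltage-Conductance kinetic equation*, arXiv:2408.02471.

[FMS] C. Fonte Sánchez, S. Mischler, D. Salort, *Existence of solutions to the voltage-conductance kinetic equation in a general conductivity regime*, arXiv:2607.22112.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, American Mathematical Society, 1968.

[N] L. Nirenberg, *A strong maximum principle for parabolic equations*, Comm. Pure Appl. Math. 6 (1953), 167–177.

[PS] B. Perthame, D. Salort, *On a voltage-conductance kinetic system for integrate & fire neural networks*, Kinet. Relat. Models 6 (2013), 841–864; arXiv:1310.2742.

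[T] R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
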